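# Complexity of finding equilibria in Boolean games

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In a Boolean game each player has exponentially many pure strategies. Decision problems about the mixed equilibria of such games have been classified, but the problem of finding an equilibrium has not. The same is true of the more general circuit games, where the approximate problem is known to lie between promise-$\mathrm{S}_2^p$ and $\mathrm{FP}^{\Sigma_2^p}$.

We show that finding an approximate equilibrium is complete for $\mathrm{PPAD}^{\mathrm{NP}}$ under randomised reductions. The upper bound holds for circuit games with any number of players and inverse-polynomial error. The lower bound is deterministic, and holds for two-player Boolean games and constant error. We deduce that no black-box algorithm finds approximate equilibria with polynomially many NP queries, although this is possible for zero-sum games. Finally, we show that finding an exact equilibrium of a two-player Boolean game is complete for the exponential-time analogue of PPAD, answering a question of Ianovski and Ong.

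# 1 INTRODUCTION

> *The game's afoot.*
>
> — Shakespeare, Henry V

Nash's theorem promises every finite game an equilibrium, and for a game written out as a table the cost of finding one is measured by the class PPAD. Many games, however, are given by their rules, and have too many strategies to list. The Boolean games of Harrenstein, van der Hoek, Meyer and Witteveen [14] are among the simplest of these: each player sets some propositional variables and hopes to satisfy a formula.

Ianovski [16] showed that the usual decision problems about their mixed equilibria are complete for NEXP or coNEXP. He left open the search problem and all questions of approximation, and asked what happens when players can store only a short list of pure strategies. Ianovski and Ong [17] name the search problem as the most significant of those remaining, and ask whether an exponential analogue of PPAD captures it.

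We classify the search problem in both its approximate and its exact form. The approximate form is our main concern, since approximate equilibria are the ones that always fit on a short list.

## 1.1 CONTRIBUTION

**Main theorem.** *There is a constant $\epsilon_0>0$ such that the following problems are equivalent under randomised polynomial-time reductions:*

- *finding an $\epsilon_0$-equilibrium of a two-player Boolean game;*
- *finding a well-supported $\epsilon$-equilibrium of a circuit game with any number of players, where $1/\epsilon$ is given in unary;*
- *EndOfLine for circuits with Sat gates, the defining problem of $\mathrm{PPAD}^{\mathrm{NP}}$.*

This is the conjunction of Theorems 4.2.1 and 5.2.1. Randomness is used only in the reduction to EndOfLine, and can be replaced by polynomial advice. That reduction rests on a structural fact, Theorem 4.1.1: after a small random subsidy to each pure strategy, every profile has only polylogarithmically many best responses.

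We also show that:

- A randomised algorithm that examines a two-player game with $2^m$ strategies a side through NP queries needs time $2^{m^{\Omega(1)}}$ to find an $\epsilon_0$-equilibrium (Theorem 5.3.1).
- Finding an exact equilibrium of a two-player Boolean game is complete for exponential-time PPAD (Theorem 6.1.2).

## 1.2 THE STRUCTURE OF THE WORK

Section 2 fixes the framework and reviews the literature. Section 3 builds two gadgets shared by the hardness proofs. The upper bound occupies Section 4, and the lower bounds Section 5. Section 6 treats exact equilibria, and Section 7 lists what remains open.

# 2 PRELIMINARIES

> *"Begin at the beginning," the King said gravely, "and go on till you come to the end: then stop."*
>
> — Lewis Carroll, Alice's Adventures in Wonderland

## 2.1 FRAMEWORK

**Definition 2.1.1.** In a *circuit game* each of $n$ players chooses a bit string of a prescribed length, and the payoff $u_i\in[0,1]$ of Player $i$ is computed in binary by a given Boolean circuit. In a *Boolean game* $u_i$ is the truth value of a propositional formula, the *goal* of Player $i$. ■

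**Definition 2.1.2.** A mixed profile $\sigma$ is an *$\epsilon$-equilibrium* if no player can gain more than $\epsilon$ by deviating. It is a *well-supported* $\epsilon$-equilibrium if, for every $i$, each $a$ in the support of $\sigma_i$ satisfies $u_i(a,\sigma_{-i})\ge\max_{a'}u_i(a',\sigma_{-i})-\epsilon$. The second notion implies the first. ■

| $\epsilon$-FindNash | |
|---|---|
| Input: | A game, and the integer $1/\epsilon$ in unary unless $\epsilon$ is fixed. |
| Output: | The non-zero weights of an $\epsilon$-equilibrium. |

FindNash is the case $\epsilon=0$.

Two circuits $S,P:\{0,1\}^r\to\{0,1\}^r$ define a directed graph with an edge $u\to v$ whenever $S(u)=v$, $P(v)=u$ and $v\neq0$. Loops are allowed. An *end* is a vertex with no outgoing edge, or a non-zero vertex with no incoming edge. Since no edge enters $0$, an end exists.

| $\mathrm{EndOfLine}^{\mathrm{NP}}$ | |
|---|---|
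| Input: | Circuits $S$ and $P$, which may contain oracle gates for Sat. |
| Output: | An end. |

A *reduction* consists of polynomial-time maps that take instances forward and solutions back. The total search problems that reduce to $\mathrm{EndOfLine}^{\mathrm{NP}}$ form the class $\mathrm{PPAD}^{\mathrm{NP}}$. Without oracle gates we have EndOfLine and PPAD [25]. In a *randomised* reduction the maps share a random string, and with high probability over this string *every* solution is mapped back correctly.

**Fact 2.1.3.** *In a reduction to $\mathrm{EndOfLine}^{\mathrm{NP}}$, the solution map may be allowed a Sat oracle.*

*Proof.* Let $f$ be such a map. Rename each vertex $v$ as $(1,v,f(v))$, add an edge from the all-zero name to $(1,0,f(0))$, and put a loop on every unused name. The new graph is computable with Sat gates. Its ends are the renamed ends of the old graph, and $f(v)$ can be read off the name. Q.E.D.

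**Fact 2.1.4** (Papadimitriou [25]; Etessami and Yannakakis [9]). *Suppose an instance specifies a rational $\delta>0$ and a self-map $g$ of a unit cube of polynomial dimension. Suppose $g$ has at most exponential Lipschitz constant, and can be evaluated at rational points in polynomial time with a Sat oracle. Then finding a rational $x$ with $\|g(x)-x\|_\infty\le\delta$ is in $\mathrm{PPAD}^{\mathrm{NP}}$.*

The cited reductions are stated without an oracle. They use $g$ only by evaluating it, so they relativise.

**Fact 2.1.5** (after Chen, Deng and Teng [5]). *Every $\epsilon$-equilibrium of a two-player game with payoffs in $[0,1]$ is within total variation distance $\sqrt\epsilon$, for each player, of a well-supported $3\sqrt\epsilon$-equilibrium.*

*Proof.* The pure strategies that fall more than $\sqrt\epsilon$ short of a best response have weight at most $\sqrt\epsilon$. Delete them and renormalise. The payoff of each pure strategy changes by at most $\sqrt\epsilon$. Q.E.D.

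## 2.2 THE WORK OF OTHERS

For the normal form, PPAD-completeness is due to Daskalakis, Goldberg and Papadimitriou [7] and Chen, Deng and Teng [5]. Abbott, Kane and Valiant [1] showed that win-lose games are no easier. Daskalakis, Fabrikant and Papadimitriou [6] placed many succinct games in PPAD, provided that each player has polynomially many strategies.

Lipton, Markakis and Mehta [22] obtained approximate equilibria of logarithmic support by sampling, and Babichenko, Barman and Peretz [2] sharpened this for many players. The resulting quasi-polynomial algorithm for two players is essentially optimal under standard hypotheses (Rubinstein [26], Golowich [12]). Babichenko and Rubinstein [3] and Göös and Rubinstein [13] embed EndOfLine into large two-player games at constant error in order to bound communication. Theirs are the closest constructions to that of Section 5.

For zero-sum circuit games, deciding the value is EXP-complete (Feigenbaum, Koller and Shor [10]). Fortnow, Impagliazzo, Kabanets and Umans [11] showed that approximating it is complete for promise-$\mathrm S_2^p$, and that near-optimal strategies can be found in expected polynomial time with an NP oracle. Schoenebeck and Vadhan [28] studied general circuit games. Their bounds place $\epsilon$-FindNash between promise-$\mathrm S_2^p$ and $\mathrm{FP}^{\Sigma_2^p}$, and we know of no later classification. Total search problems at this level of the polynomial hierarchy were studied by Kleinberg, Korten, Mitropolsky and Papadimitriou [19].

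# 3 AUXILIARY RESULTS

> *Give us the tools, and we will finish the job.*
>
> — Winston Churchill

## 3.1 FROM FRACTIONS TO FORMULAE

**Definition 3.1.1.** A two-player game is in *tabular form* if we are given:

1. For each player, a circuit that recognises the strings naming that player's pure strategies and computes from each a constant number of strings, called *fields*. We are also given one such name, the *default*.
2. A constant number of comparisons ($=$ or $<$) among fields and constants, and a table giving the payoffs as a function of their outcomes.

Every entry of the table must be $(0,0)$ or $(c,1-c)$, where $c\in[0,1]$ is written with $\ell$ binary places. ■

**Lemma 3.1.2.** *From a game $H$ in tabular form we can construct in polynomial time a two-player Boolean game $G$, and a polynomial-time map from the pure strategies of $G$ to those of $H$. For every $\epsilon\ge0$, this map takes $\epsilon$-equilibria of $G$ to $2\epsilon$-equilibria of $H$.*

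*Proof.* Player $i$ controls a variable for each input and each gate of that player's circuit, and a further $\ell$-bit number $r_i$. A conjunction $\mathit{Legal}_i$ asserts that all gate values are correct and that the input names a strategy. An assignment stands for the named strategy if $\mathit{Legal}_i$ holds, and for the default otherwise. Each bit of each field is then a formula $(\mathit{Legal}_i\wedge p)\vee(\neg\mathit{Legal}_i\wedge p_0)$, where $p$ is a variable and $p_0$ a constant.

At an entry $(0,0)$ both players lose. At an entry $(c,1-c)$, Player One wins if $r_1\oplus r_2<2^\ell c$, where $\oplus$ is bitwise exclusive or, and Player Two wins otherwise. Equality and order have polynomial-size formulae, and each goal is a disjunction over the constantly many rows of the table. Hence $G$ has polynomial size.

Let $\sigma$ be an $\epsilon$-equilibrium of $G$ and $\pi$ its image. A player who deviates to a pure strategy of $H$ with a uniformly random $r_i$ earns exactly its payoff against $\pi$ in $H$. Also, the *sum* of the two payoffs is the same in $G$ as in $H$, whatever $r_1$ and $r_2$ are. Therefore
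$$\max_a u_1^H(a,\pi_2)+\max_b u_2^H(\pi_1,b)\le u_1^G(\sigma)+u_2^G(\sigma)+2\epsilon=u_1^H(\pi)+u_2^H(\pi)+2\epsilon .$$
The two gains from best-responding in $H$ are non-negative, so each is at most $2\epsilon$. Q.E.D.

## 3.2 A RELAY

Let $X$ be a finite set. Each $x\in X$ has a non-empty finite set of *transcripts* $w$, and each transcript has an integer *rank*. The transcripts of highest rank for $x$ are called *honest*. Let $L(x;x',w')\in[0,1]$ be a loss function. For a distribution $\beta$ on pairs $(x',w')$, write $L(x;\beta)$ for the expected loss.

We want a game that forces $\beta$ to be mostly honest, and to be supported on near-minimisers of $L(\cdot\,;\beta)$.

**Definition 3.2.1.** Let $K\ge2^{10}$ be a power of two and $\kappa=K^{-2}$. In the *relay*, Player One chooses a rôle in $\{1,3\}$ and a pair $(x,w)$. Player Two chooses a rôle in $\{2,4\}$ and a pair $(x',w')$. The payoffs are:

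| | rôle 2 | rôle 4 |
|---|---|---|
| rôle 1 | $(0,\ [x=x'])$ | $(1-\kappa^4L,\ \kappa^4L)$ |
| rôle 3 | $(1-\kappa[x\ne x'],\ \kappa[x\ne x'])$ | $(\kappa^2c,\ 1-\kappa^2c)$ |

Here $[\cdot]$ is the truth value, $L=L(x;x',w')$, and $c=[x\neq x'\text{ or }\operatorname{rank}w>\operatorname{rank}w']$. ■

Every entry is $(0,0)$ or sums to $1$. Rôle 1 minimises the loss, and its choice is copied along rôles 2, 3 and 4. Rôle 3 also audits the transcript of rôle 4.

Given a profile, let $\mu_j(x,w)$ be the probability of playing rôle $j$ with $(x,w)$. Put $\mu_j(x)=\sum_w\mu_j(x,w)$ and $|\mu_j|=\sum_x\mu_j(x)$.

**Lemma 3.2.2.** *Suppose that for every $\beta$, at most $K$ elements of $X$ come within $3\kappa$ of minimising $L(\cdot\,;\beta)$. Let $0\le\gamma\le\kappa^5$. In every well-supported $\gamma$-equilibrium of the relay:*

1. *$|\mu_4|\ge1/3$.*
2. *At most $K$ elements $x$ have $\mu_4(x)>0$. Each comes within $3\gamma/\kappa^4$ of minimising $L(\cdot\,;\beta)$, where $\beta=\mu_4/|\mu_4|$.*
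3. *The weight that $\mu_4$ gives to dishonest transcripts is at most $24\kappa$.*

*Proof.* Let $\mu_j^{>}(x,w)$ and $\mu_j^{<}(x,w)$ be the weight $\mu_j$ gives to pairs with first component $x$ and rank above, respectively below, that of $w$. Playing $(x,w)$ in rôle $j$ yields $U_j$, where
$$\begin{aligned}
U_1&=|\mu_4|-\kappa^4\textstyle\sum_{x',w'}\mu_4(x',w')L(x;x',w'),\\
U_2&=\mu_1(x)+\kappa\big(|\mu_3|-\mu_3(x)\big),\\
U_3&=(1-\kappa)|\mu_2|+\kappa\mu_2(x)+\kappa^2\big(|\mu_4|-\mu_4(x)+\mu_4^<(x,w)\big),\\
U_4&=(1-\kappa^2)|\mu_3|+\kappa^2\big(\mu_3(x)-\mu_3^>(x,w)\big)+\kappa^4\textstyle\sum_{x'}\mu_1(x')L(x';x,w).
\end{aligned}$$
These are within $\kappa$ of $|\mu_4|$, $\mu_1(x)$, $|\mu_2|$ and $|\mu_3|$ respectively.

*Every rôle is played.* Suppose $|\mu_1|<1/3$. Then $|\mu_3|>2/3$, so rôle 4 is much better than rôle 2, and $\mu_2=0$. But then rôle 1 is much better than rôle 3, and $\mu_3=0$, a contradiction. Hence $|\mu_1|\geq1/3$. Since rôle 1 is played, $|\mu_4|\ge|\mu_2|-3\kappa$, which gives claim 1.

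Let $X_0=\{x:\mu_1(x)>0\}$. By the form of $U_1$, its elements come within $3\gamma/\kappa^4\le3\kappa$ of minimising $L(\cdot\,;\beta)$. Thus $|X_0|\le K$, and some $x$ has $U_2\geq\mu_1(x)\ge1/(3K)$. Since rôle 4 is played, $|\mu_3|\ge1/(3K)-2\kappa\ge1/(4K)$. Since rôle 3 is played, $|\mu_2|\ge|\mu_4|-3\kappa$, so $|\mu_2|\ge1/3$.

*Every rôle stays in $X_0$.* Outside $X_0$ we have $U_2\le\kappa<1/(3K)-\gamma$. So $\mu_2$ is supported on $X_0$, and some $x$ has $\mu_2(x)\ge1/(3K)$.

In rôle 3, that $x$ beats every element outside $X_0$ by at least $\kappa/(3K)-\kappa^2>\gamma$. So $\mu_3$ is supported on $X_0$, and some $x^*$ has $\mu_3(x^*)\ge1/(4K^2)=\kappa/4$.

Compare a pair played in rôle 4 with $x^*$ and an honest transcript. We obtain
$$\mu_4(x)>0\implies\mu_3(x)\ge\kappa/4-2\kappa^2\ge\kappa/8.\tag{1}$$
In particular such an $x$ lies in $X_0$, which gives claim 2.

*Honesty.* Let $(x,w)$ be played in rôle 4. Comparing it with an honest transcript for the same $x$ shows $\mu_3^>(x,w)\le2\kappa^2$. Hence
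$$\sum_{x,w}\mu_3(x,w)\,\mu_4^<(x,w)=\sum_{x,w}\mu_4(x,w)\,\mu_3^>(x,w)\le2\kappa^2 .$$
Let $D(x)$ be the weight $\mu_4$ gives to dishonest transcripts for $x$. If $(x,w)$ is played in rôle 3, the same comparison shows $D(x)-\mu_4^<(x,w)\le\kappa^3$. Summing against $\mu_3$ gives $\sum_x\mu_3(x)D(x)\le3\kappa^2$. By (1), $\sum_xD(x)\le24\kappa$. Q.E.D.

## 3.3 DISCUSSION

Simulating a fractional payoff by a zero-sum side game is the idea behind the gadgets $\mathfrak G(v)$ of Ianovski [16]. The danger is that a player may correlate the side game with the main one. Lemma 3.1.2 avoids this because the side game never affects the sum of the payoffs. The price is that this sum can only be $0$ or $1$. The relay recovers, within that restriction, the effect of an imitation game in the sense of McLennan and Tourky [23].

# 4 THINNING THE FIELD

> *For many are called, but few are chosen.*
>
> — Matthew 22:14

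The usual proof of Nash's theorem finds a fixed point in the space of mixed profiles, which here has exponential dimension. Profiles of small support have short descriptions, but they do not form a convex set. We first modify the game so that best responses are always few, and then use this to work in a cube of polynomial dimension.

By adding dummy bits, we may assume that every player has the strategy set $A=\{0,1\}^m$. Put $\eta=\epsilon/(m+4)$, and fix an integer $s\geq 1$ that will control the probability of error.

## 4.1 A RANDOM SUBSIDY

Let $T=(m+2)/\eta^2$. Let $k$ be the least even integer with $k\ge nmT+n+s+5$, and put
$$d=2^{12}k=O(nm^4/\epsilon^2+s).$$
Identify $A$ with $\mathrm{GF}(2^m)$, and let $h$ be a random polynomial of degree less than $k$. Let $\ell(a)\in\{0,\dots,m\}$ be the number of leading zeros of $h(a)$. The *subsidy* of $a$ is $\eta\ell(a)$. The *shortlist* of Player $i$ at a mixed profile $\sigma$ is
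$$B_i(\sigma)=\Big\{a:\ u_i(a,\sigma_{-i})+\eta\ell(a)\ \ge\ \max_{a'}\big(u_i(a',\sigma_{-i})+\eta\ell(a')\big)-4\eta\Big\}.$$
Subsidies lie in $[0,\eta m]$, so every strategy on the shortlist is within $(m+4)\eta=\epsilon$ of a best response in the original game.

**Theorem 4.1.1.** *With probability at least $1-2^{-s-1}$, we have $|B_i(\sigma)|\le d$ simultaneously for every player $i$ and every mixed profile $\sigma$.*

*Proof.* We may assume $2^m>d$. The values $\ell(a)$ are then $k$-wise independent. We use the inequality of Bellare and Rompel [4]: if $k\geq4$ is even and $Z$ is a sum of $k$-wise independent variables in $[0,1]$ with mean $\nu$, then
$$\Pr[|Z-\nu|\ge t]\le8\big((k\nu+k^2)/t^2\big)^{k/2}.$$
In particular, if $\nu\ge8k$ then $0<Z<2\nu$ except with probability at most $8\cdot2^{-k}$.

Fix a function $f:A\to[0,1]$. For an integer $j$, let $Z_j$ be the number of $a$ with $f(a)+\eta\ell(a)\ge j\eta$, and let $\nu_j=\mathbb E Z_j$. For every integer $r$,
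$$\Pr[\ell(a)\ge r-1]\le2\Pr[\ell(a)\ge r]+2^{-m}.$$
Summing over $a$ gives $\nu_{j-1}+1\le2(\nu_j+1)$.

Let $j$ be the largest integer with $\nu_j\ge8k$. It exists because $\nu_j$ falls from $2^m$ to $0$. Then $8k\le\nu_{j-6}\le2^7(8k+1)$. Except with probability $16\cdot2^{-k}$, we have both $Z_j\ge1$ and $Z_{j-6}\le2^8(8k+1)\le d$. In that event, at most $d$ strategies come within $6\eta$ of maximising $f+\eta\ell$.

Apply this to every function of the form $f(a)=\frac1T\sum_{t=1}^Tu_i(a,b^t_{-i})$, where $b^1,\dots,b^T$ are pure profiles. There are at most $n2^{nmT}$ of these. By the choice of $k$, the conclusion holds for all of them except with probability $2^{-s-1}$.

Now take any $i$ and $\sigma$, and draw $b^1,\dots,b^T$ independently from $\sigma$. By Hoeffding's inequality, the resulting $f$ differs somewhere from $u_i(\cdot,\sigma_{-i})$ by more than $\eta$ with probability at most $2^{m+1}e^{-2T\eta^2}<1$. So some $f$ in the family is everywhere within $\eta$ of $u_i(\cdot,\sigma_{-i})$. Every member of $B_i(\sigma)$ comes within $6\eta$ of maximising $f+\eta\ell$. Q.E.D.

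## 4.2 A FIXED POINT IN POLYNOMIAL DIMENSION

**Theorem 4.2.1.** *Finding a well-supported $\epsilon$-equilibrium of a circuit game has a randomised reduction to $\mathrm{EndOfLine}^{\mathrm{NP}}$. The reduction errs with probability at most $2^{-s}$, and runs in time polynomial in the size of the game, $1/\epsilon$ and $s$.*

*Proof.* Call a profile *sparse* if each player's support has at most $d+1$ elements. Write $\|\sigma-\sigma'\|=\sum_i\|\sigma_i-\sigma'_i\|_1$. Expected payoffs are 1-Lipschitz in this distance.

*Moments.* Identify $A$ with $\{0,1/2^m,\dots,1-1/2^m\}$ and put $D=2d+1$. Record the first $D$ moments of each player's strategy:
$$\psi(\sigma)=\Big(\sum_a\sigma_i(a)\,a^j\Big)_{1\le i\le n,\ 1\le j\le D}\in[0,1]^{nD}.$$
We claim that for sparse $\sigma$ and $\sigma'$,
$$\|\sigma-\sigma'\|\le\Lambda\,\|\psi(\sigma)-\psi(\sigma')\|_\infty,\qquad\text{where }\Lambda=n(D+1)2^{(m+1)D}.\tag{2}$$
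The signed measure $\sigma_i-\sigma_i'$ has total mass zero and at most $D+1$ points in its support. Its value at one such point $a$ is its integral against the polynomial $\prod_{b}(t-b)/(a-b)$, where $b$ ranges over the other points. This polynomial has degree at most $D$, and the absolute values of its coefficients sum to at most $2^{(m+1)D}$. This proves (2).

Put $\delta=\eta/(7\Lambda)$, the reciprocal of an integer. Let $W$ be the least power of two with $W\geq(d+1)/\delta$. Call a sparse profile *rounded* if its weights are multiples of $1/W$. Rounded profiles have descriptions of some polynomial length $p$. Every sparse profile $\sigma$ has a rounded $\sigma'$ with $\|\psi(\sigma)-\psi(\sigma')\|_\infty\le\delta$, obtained by rounding each weight up or down.

*Estimating payoffs.* Draw $(p+m+n+s+2)/\eta^2$ independent uniform vectors in $\{1,\dots,W\}^n$, once and for all. For a rounded $\sigma$, inverting the cumulative distribution functions turns each vector into a sample from $\sigma$. Let $\hat u_i(a,\sigma)$ be the average payoff of $a$ against these samples. By Hoeffding's inequality and a union bound, except with probability $2^{-s-1}$ we have
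$$|\hat u_i(a,\sigma)-u_i(a,\sigma_{-i})|\le\eta$$
for all $i$, all $a$ and all rounded $\sigma$. From now on assume this, and the conclusion of Theorem 4.1.1.

For a rounded $\sigma$, let $b_i(\sigma)$ be the first $a$ maximising $\hat u_i(a,\sigma)+\eta\ell(a)$. It can be found by binary search with a Sat oracle. For any profile $\tau$,
$$\|\sigma-\tau\|\le\eta\implies b_i(\sigma)\in B_i(\tau),\tag{3}$$
because $\hat u_i(\cdot,\sigma)$ is then within $2\eta$ of $u_i(\cdot,\tau_{-i})$.

*The map.* Consider the grid of side $\delta$ in $[0,1]^{nD}$. Call a grid point $z$ *legible* if some rounded $\sigma$ has $\|\psi(\sigma)-z\|_\infty\le3\delta$, and let $\sigma^z$ be the first such $\sigma$. Define a pure profile $a^z$ by
$$a_i^z=\begin{cases}b_i(\sigma^z)&\text{if $z$ is legible,}\\0&\text{otherwise.}\end{cases}$$
Set $g(z)=\psi(a^z)$, and extend $g$ affinely over each simplex of Kuhn's triangulation of the grid. Then $g$ maps the cube to itself and has Lipschitz constant at most $nD/\delta$. It can be evaluated in polynomial time with a Sat oracle. By Fact 2.1.4, finding $x$ with $\|g(x)-x\|_\infty\le\delta$ reduces to $\mathrm{EndOfLine}^{\mathrm{NP}}$.

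*The equilibrium.* Write such an $x$ as a convex combination $\sum_z\lambda_zz$ of the vertices of a simplex containing it. These vertices are within $\delta$ of $x$ and of each other. Let $\tau_i$ be the mixed strategy that plays $a_i^z$ with probability $\lambda_z$. Then $\psi(\tau)=g(x)$, so
$$\|\psi(\tau)-z\|_\infty\le2\delta\quad\text{for every vertex $z$ of the simplex.}\tag{4}$$

First, $\tau$ is sparse. This is clear if no vertex is legible. Otherwise fix a legible vertex $z_0$. Every legible vertex $z$ has $\|\psi(\sigma^z)-\psi(\sigma^{z_0})\|_\infty\le7\delta$. By (2) and (3), $a_i^z\in B_i(\sigma^{z_0})$. So $\tau_i$ is supported on $B_i(\sigma^{z_0})\cup\{0\}$, which has at most $d+1$ elements.

Second, since $\tau$ is sparse it can be rounded. By (4), this shows that *every* vertex of the simplex is legible.

Finally, (4) gives $\|\psi(\sigma^z)-\psi(\tau)\|_\infty\le5\delta$ for every vertex $z$. By (2) and (3), $a_i^z\in B_i(\tau)$. Thus $\tau$ is supported on its own shortlists, and is a well-supported $\epsilon$-equilibrium. It is computable from $x$ with a Sat oracle, which suffices by Fact 2.1.3. Q.E.D.

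## 4.3 DISCUSSION

The distribution of the random choices depends only on $n$, $m$, $\epsilon$ and $s$. If $s$ exceeds the length of the description of the game, one choice works for all games of that length with these parameters. The reduction is therefore deterministic given polynomial advice.

Sampling, as in [22], shows that *some* approximate equilibrium has small support. Theorem 4.1.1 bounds the best responses at *every* profile, which is what a fixed-point argument needs. Exponentially distributed bonuses are familiar from online learning (Kalai and Vempala [18]) and from graph decomposition (Miller, Peng and Xu [24]). The principle that a small covering number forces a small topological dimension appears in Lindenstrauss and Weiss [21].

# 5 TWO PLAYERS ARE ENOUGH

> *Sed quis custodiet ipsos custodes?*
>
> — Juvenal, Satires

## 5.1 A MAP THAT FOLLOWS THE LINE

Take an instance of $\mathrm{EndOfLine}^{\mathrm{NP}}$. Replace each vertex $v$ by a path $(v,0)\to\dots\to(v,3)$, and each edge $u\to v$ by $(u,3)\to(v,0)$. An end of the new graph gives an end of the old one. We may therefore assume that all cycles have length at least four, and that $0$ is not an end.

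Let $V$ be the vertex set. Write $v^-$ and $v^+$ for the predecessor and successor of $v$, taking either to be $v$ itself if it does not exist. Let $e_v$ be the unit vectors of $\mathbb R^V$, and define linear maps by $\mathsf Pe_v=e_{v^-}$ and $\mathsf Se_v=e_{v^+}$.

For $x\in\mathbb R_{\ge0}^V$ put
$$R(x)_v=\max\big(0,\ x_v-\max\{x_u:u\ne v\text{ and $u$ is not adjacent to }v\}\big).$$
Then $0\le R(x)\le x$. Two non-adjacent vertices cannot both lie in the support of $R(x)$, and the graph has no triangles. So this support is empty, a vertex, or an edge.

Let $y=R(x)$ and $t=\|y\|_1$, and let $q=y/t$ if $t>0$. Define the probability vector
$$F(x)=h_0(t)\,e_0+h_1(t)\,\mathsf Pq+h_2(t)\,q+h_3(t)\,\mathsf Sq .$$
Here $h_j(i/8)=[i=j]$ for $i=0,1,2,3$, and $h_j$ is linear between these points and constant for $t\geq3/8$. If $t=0$ then $F(x)=e_0$.

**Lemma 5.1.1.** *For all $x,x'\in\mathbb R^V_{\geq0}$:*

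1. *$\|F(x)-F(x')\|_\infty\le640\,\|x-x'\|_\infty$.*
2. *If $\|F(x)-x\|_\infty\le1/200$, then the support of $x$ contains an end.*

*Proof.* The map $R$ is 2-Lipschitz in the maximum norm, and its values have at most two non-zero entries. So
$$\|R(x)-R(x')\|_1\le8\|x-x'\|_\infty.\tag{5}$$
Each $h_j$ is 8-Lipschitz, and $h_j(t)\le8t$ for $j\ge1$. For $t,t'>0$ we have $\|q-q'\|_1\le2\|y-y'\|_1/t'$. Hence for $j\ge1$,
$$\|h_j(t)q-h_j(t')q'\|_1\le|h_j(t)-h_j(t')|+h_j(t')\|q-q'\|_1\le24\|y-y'\|_1 .$$
The same bound is immediate if $t$ or $t'$ is zero. Neither $\mathsf P$ nor $\mathsf S$ increases the 1-norm, so $\|F(x)-F(x')\|_1\le(8+3\cdot24)\|y-y'\|_1$. With (5) this proves claim 1.

For claim 2, put $\delta=1/200$ and $f=F(x)$. Suppose that $\|f-x\|_\infty\le\delta$ and that the support of $x$ contains no end. If $y\ne0$, we can write $q=(1-\theta)e_u+\theta e_v$, where $u\to v$ is an edge and $0\le\theta<1$.

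*Case $t\ge3/8$.* Here $f=(1-\theta)e_v+\theta e_{v^+}$. Thus $f_u=0$, so $y_u\le\delta$ and $1-\theta\le8\delta/3$. In particular $\theta>0$, so $v$ is not an end and $v^+\ne v$. Then $y_v\le f_v+\delta\le11\delta/3$. This gives $t\le14\delta/3<3/8$, a contradiction.

*Case $1/8\le t\le3/8$.* Here $f$ is $(1-\lambda)\mathsf Pq+\lambda q$ or $(1-\lambda)q+\lambda\mathsf Sq$, for some $\lambda\in[0,1]$. It is supported on a triple $(a,b,c)$, equal to $(u^-,u,v)$ or $(u,v,v^+)$ respectively. If $a=b$ or $b=c$, then $R(f)=f$. Otherwise $a$ and $c$ are distinct and not adjacent, and
$$\|R(f)\|_1=f_b+|f_a-f_c|=1-2\min(f_a,f_c).$$
Since $f_a=(1-\lambda)(1-\theta)$ and $f_c=\lambda\theta$, we have $f_af_c\le1/16$. Either way $\|R(f)\|_1\ge1/2$. By (5), $t\ge1/2-8\delta>3/8$, a contradiction.

*Case $t\le1/8$.* Here $f=(1-8t)e_0+8\mathsf Py$. We claim that $y$ has mass at most $10\delta$ outside vertex $0$. We may assume $y\neq0$. The vertex $v$ differs from $0$, $u$ and $u^-$, so $f_v=0$ and $y_v\le\delta$. If $u\ne0$ then $u^-\neq u$, so $f_u=8y_v$ and $y_u\le9\delta$. This proves the claim.

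Since $\mathsf Pe_0=e_0$, it follows that $f_0\ge1-80\delta$. So $x_0\ge1-81\delta$, while every other entry of $x$ is at most $81\delta$. Therefore $t\ge y_0\ge1-162\delta>1/8$, a contradiction. Q.E.D.

## 5.2 HARDNESS

Fix the absolute constants
$$M=2^{18},\qquad K=2^{4M},\qquad\kappa=K^{-2},\qquad\epsilon_0=\kappa^{11}.$$

**Theorem 5.2.1.** *$\epsilon_0$-FindNash for two-player Boolean games is $\mathrm{PPAD}^{\mathrm{NP}}$-hard under deterministic reductions.*

*Proof.* We instantiate the relay. Let $X$ be the set of $x\in\mathbb R^V_{\ge0}$ whose entries are multiples of $1/M$ and sum to at most $2$. Such an $x$ is written as a sorted list of $2M$ slots, each holding a vertex or a blank.

*Transcripts.* Consider the following polynomial-time procedure with a Sat oracle. On input $x\in X$, it rounds $F(x)$ to a probability vector whose entries are multiples of $1/M$, changing each entry by at most $1/M$. It prints the result as a list of $M$ vertices. It also prints the first end in the support of $x$, or $0$ if there is none. We arrange that it makes the same number of queries, and halts in time with output of this shape, whatever answers it is given.

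A transcript $w$ for $x$ is a sequence of answers, together with a satisfying assignment for each query answered "yes". The queries are those that the procedure asks when given the preceding answers. The rank of $w$ is its sequence of answers read as a binary number, with "yes" as $1$ and the first answer most significant. Write $\tilde F(x,w)$ and $\operatorname{end}(x,w)$ for the two outputs under these answers.

The first false answer in a transcript must be a "no", because every "yes" comes with a witness. So the honest transcripts are exactly those whose answers are all true.

*The game.* Put
$$L(x;x',w')=\tfrac18\|x-\tilde F(x',w')\|_2^2\in[0,1].$$
The relay is then in tabular form. Its fields are the rôle, the rank, and the slots of $x$ and of $\tilde F(x,w)$. Both $L$ and $[x=x']$ are determined by which slots are blank and which are equal. As a default we take $x=0$ with all answers "no". Let $G$ be the Boolean game given by Lemma 3.1.2.

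*Few near-minimisers.* Given a distribution $\beta$, let $z=\mathbb E_\beta\tilde F$, a probability vector. Then $8L(x;\beta)$ equals $\|x-z\|_2^2$ plus a term independent of $x$.

Rounding each entry of $z$ to a nearest multiple of $1/M$ at most doubles it. This gives an element of $X$ that minimises each term $(x_v-z_v)^2$ separately. So if $x$ comes within $3\kappa$ of minimising $L(\cdot\,;\beta)$, then $(x_v-z_v)^2\le1/(4M^2)+24\kappa$ for all $v$, and
$$\|x-z\|_\infty\le\frac3{4M}.\tag{6}$$
Such an $x$ vanishes outside the at most $4M$ vertices with $z_v\ge1/(4M)$. At each of these it has at most two possible values. There are thus at most $K$ such $x$, and Lemma 3.2.2 applies.

*Recovering an end.* Take an $\epsilon_0$-equilibrium of $G$, and let $\pi$ be its image in the relay. By Lemma 3.1.2 and Fact 2.1.5, there is a well-supported $\kappa^5$-equilibrium $\mu$ within total variation distance $\kappa$ of $\pi$ for each player. Let $\beta=\mu_4/|\mu_4|$ and $z=\mathbb E_\beta\tilde F$.

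By Lemma 3.2.2, every $x$ with $\mu_4(x)>0$ satisfies (6), and $\beta$ is dishonest with probability at most $72\kappa$. Fix such an $x$. Any other such $x'$ is within $3/(2M)$ of it, so $\|F(x')-F(x)\|_\infty\le960/M$ by Lemma 5.1.1. Averaging over $\beta$,
$$\|F(x)-x\|_\infty\le\|F(x)-z\|_\infty+\frac3{4M}\le\frac{961}M+72\kappa+\frac3{4M}<\frac1{200}.$$
So the support of $x$ contains an end, and honest transcripts for $x$ print one.

Say that Player Two *announces* $v$ when she plays rôle 4 with $\operatorname{end}(x,w)=v$. Under $\mu$, her honest announcements have total probability at least $1/3-24\kappa\ge1/4$. They take at most $K$ values, all of them ends. Under $\pi$, therefore, some end is announced with probability at least $1/(4K)-\kappa\ge1/(5K)$. All non-ends together are announced with probability at most $25\kappa<1/(5K)$.

The vertex most likely to be announced is thus an end. It can be computed from the equilibrium in polynomial time, without an oracle. Q.E.D.

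## 5.3 WHAT A SAT SOLVER CANNOT DO

Near-optimal strategies in zero-sum games can be found with randomness and an NP oracle, by an algorithm that treats the payoffs as a black box [11]. We show unconditionally that this fails for general games. An NP query to a black-box game asks whether some short list of payoff entries forms a witness. In other words, it is a DNF of small width over the entries of the payoff matrices.

**Theorem 5.3.1.** *Suppose a randomised algorithm finds, with probability at least $1/2$, an $\epsilon_0$-equilibrium of every two-player win-lose game with at most $2^m$ strategies a side. Suppose it learns about the game only through $Q$ adaptive DNF queries of width at most $\omega$. Then $Q\omega\ge2^{m^{\Omega(1)}}$.*

*Proof.* Let $N=2^r-1$, and let $p:\{1,\dots,N\}\to\{0,\dots,N\}$ be a uniformly random injection. The graph with edges $p(v)\to v$ has exactly one end, the vertex outside the range of $p$. Let $E$ be its adjacency matrix.

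We first show that an algorithm making $Q'$ DNF queries of width $\omega'$ to $E$ finds the end with probability at most $(2Q'\omega'+1)/N$. We may fix its coins. Choose $v\in\{1,\dots,N\}$ uniformly, and obtain $p'$ from $p$ by changing $p(v)$ to the end of $p$. The end of $p'$ is then $p(v)$. For each $v$ this operation is an involution, so $(p,p')$ has the same distribution as $(p',p)$.

In the run on $p$, fix one satisfied term of each query answered "yes". These terms involve at most $Q'\omega'$ columns of $E$, and only column $v$ changes. So with probability at most $Q'\omega'/N$, the two runs first diverge at a query that is true for $p$ and false for $p'$. By symmetry, the same bound holds the other way round. The output on $p$ equals $p(v)$ with probability at most $1/N$. Hence the algorithm succeeds on $p'$ with probability at most $(2Q'\omega'+1)/N$.

Now apply the construction of Theorem 5.2.1 to this graph, omitting the gate variables, which served only to obtain formulae. The neighbours of a vertex are found by prefix search, with entries of $E$ as the witnesses in transcripts. We obtain a win-lose game whose strategies have $\mathrm{poly}(r)$ bits, and each of whose payoffs depends on $\mathrm{poly}(r)$ entries of $E$. A query of width $\omega$ to the game is therefore a query of width $\omega\cdot\mathrm{poly}(r)$ to $E$.

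Given an $\epsilon_0$-equilibrium, sample a pure strategy of Player Two and decode it with $\mathrm{poly}(r)$ further queries. It announces the end with probability at least $1/(5K)$, a constant. Hence $Q\omega\ge2^r/\mathrm{poly}(r)$, and we may take $r=m^{\Omega(1)}$. Q.E.D.

## 5.4 DISCUSSION

The map $F$ moves forward on the line and backward near it, following Hirsch, Papadimitriou and Vavasis [15]. Earlier constructions with constant error keep vertices apart by an error-correcting code [26, 3, 13]. We give each vertex its own coordinate, in the spirit of the Lipschitz maps without approximate fixed points of Lin and Sternfeld [20]. Ranking transcripts lexicographically is the standard device behind $\mathrm P^{\mathrm{NP}}\subseteq\mathrm S_2^p$ (Russell and Sundaram [27]). We have made no attempt to optimise $\epsilon_0$.

# 6 EXACT EQUILIBRIA

> *Nor cut thou less nor more / But just a pound of flesh.*
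>
> — Shakespeare, The Merchant of Venice

## 6.1 AN EXPONENTIAL PPAD

An exact equilibrium may take exponential space to write down, so solution maps must be given time to read it.

**Definition 6.1.1.** A total search problem is in EPPAD if it reduces to EndOfLine when both maps are allowed time $2^{\mathrm{poly}(|\alpha|)}$ on instance $\alpha$. A problem is EPPAD-*hard* if every problem in EPPAD reduces to it with a *polynomial-time* instance map, and a solution map whose time is polynomial in $2^{\mathrm{poly}(|\alpha|)}$ and the length of the solution. ■

**Theorem 6.1.2.** *FindNash for two-player Boolean games is EPPAD-complete.*

*Proof.* For membership, expand the game into its normal form, where the problem is in PPAD [25].

For hardness we use Pure-Circuit, which is PPAD-complete (Deligkas, Fearnley, Hollender and Melissourgos [8]). An instance is a circuit, possibly with cycles, in which each node is the output of exactly one gate. A solution gives each node a value in $\{0,1,\bot\}$, subject to two kinds of gate:

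- NOR outputs $1$ if both inputs are $0$, and outputs $0$ if either input is $1$.
- PURIFY has one input and two outputs. At least one output is Boolean, and a Boolean input is copied to both.

So for any problem in EPPAD, an exponential-time machine turns an instance $\alpha$ into a Pure-Circuit instance $I$ whose solutions yield solutions for $\alpha$. We may assume its nodes lie in $\{1,\dots,N\}$, where $N=2^{\mathrm{poly}(|\alpha|)}$.

*A regular circuit.* We replace $I$ by a circuit $J$ whose wiring is easy to compute. In $J$ we allow constant nodes, and NOR gates with equal inputs. A *multiplexer* is the natural chain of NOR gates computing $\bigvee_j(s_j\wedge z_j)$. Suppose one selector $s_j$ is $1$, the others are $0$, and $z_j$ is Boolean. Then the output is $z_j$, whatever the values of the other inputs.

The circuit $J$ has three parts:

1. For each $g\le N$, two multiplexers over the nodes $1,\dots,N$, a NOR gate fed by both, and a PURIFY gate fed by the first.
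2. For each $v\le N$, a multiplexer over the $3N$ outputs of those gates, with node $v$ as its output.
3. The Cook–Levin tableau circuit of a machine that, on the constant input $\alpha$, computes $I$ and writes all the selectors at fixed tape positions.

The selectors in part 1 pick the inputs of the $g$th gate of $I$. Those in part 2 pick the gate output that drives $v$ in $I$. Unused multiplexers pick an arbitrary input. Part 3 is acyclic, so every solution gives it its true Boolean values. Hence every solution of $J$ restricts to a solution of $I$.

The nodes of $J$ have names of some polynomial length $r$. From a name we can compute, in time polynomial in $|\alpha|$, whether it is a node and what its type and inputs are.

*The loss.* Let $X$ consist of the pairs $(v,b)$ with $v$ a node of $J$ and $b\in\{0,1\}$. Each has a single, empty transcript. Define $C(v;v',b')\in[-2,2]$ as follows.

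| Node $v$ | $C(v;v',b')$ |
|---|---|
| NOR of $u_1,u_2$ | $([v'=u_1]+[v'=u_2])(1/4-b')$ |
| first PURIFY output of $u$ | $[v'=u]\,(b'-1/4)$ |
| second PURIFY output of $u$ | $[v'=u]\,(b'-3/4)$ |
| constant $1$ or $0$ | $1$ or $-1$ respectively |

With $\rho=2^{-r-7}$, put
$$L\big((v,b);(v',b')\big)=\tfrac12\Big([v=v']+\rho\big(2-b\,C(v;v',b')\big)\Big)\in[0,1].$$
Form the relay with $K=2^{r+10}\ge|X|$, so that the hypothesis of Lemma 3.2.2 holds trivially. It is in tabular form, with the rôle, the bit, the node, and the node's type and inputs as fields. Apply Lemma 3.1.2 with $\epsilon=0$ and Lemma 3.2.2 with $\gamma=0$. An equilibrium of the resulting Boolean game yields a distribution $\beta$ on $X$ that is supported on minimisers of $L(\cdot\,;\beta)$.

*Decoding.* Let $p_v=\beta(v,0)+\beta(v,1)$. Then $2L((v,b);\beta)\in[p_v,\,p_v+4\rho]$, so any two of the $p_v$ differ by at most $4\rho=2^{-r}/32$. Their average is at least $2^{-r}$. They are therefore all positive, and within a factor of two of each other.

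Put $\xi_v=\beta(v,1)/p_v$ and $C_v=\mathbb E_\beta\,C(v;\cdot)$. If $C_v>0$ then $\xi_v=1$, and if $C_v<0$ then $\xi_v=0$. In particular the constant nodes are correct.

At a NOR node, $C_v=p_{u_1}(1/4-\xi_{u_1})+p_{u_2}(1/4-\xi_{u_2})$. This is positive if both inputs are $0$, and negative if either is $1$.

At a PURIFY gate, the two values of $C_v$ have the signs of $\xi_u-1/4$ and $\xi_u-3/4$. At least one is non-zero, and a Boolean $\xi_u$ is copied to both outputs.

Reading every value in $(0,1)$ as $\bot$, we have a solution of $J$. Q.E.D.

## 6.2 DISCUSSION

This answers the question of Ianovski and Ong [17]. For exact search, as for the decision problems of [16], the Boolean representation raises the complexity by a full exponential.

# 7 CONCLUSION

> *The wheel is come full circle.*
>
> — Shakespeare, King Lear

| Problem | Two-player normal form | Boolean games |
|---|---|---|
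| $\epsilon$-FindNash, small constant $\epsilon$ | quasi-polynomial time | $\mathrm{PPAD}^{\mathrm{NP}}$-complete† |
| $\epsilon$-FindNash, $1/\epsilon$ in unary | PPAD-complete | $\mathrm{PPAD}^{\mathrm{NP}}$-complete† |
| FindNash, two players | PPAD-complete | EPPAD-complete |

Table 7.1: The complexity of finding an equilibrium. Entries marked with a dagger hold for two or more players and also for circuit games, with membership by a randomised reduction.

A succinct game presents two evident difficulties: a best response must be found among exponentially many strategies, and the responses must be brought to a fixed point. The main theorem shows that, up to randomisation, these two account for the whole complexity of approximate equilibrium. Further players, finer payoffs, circuits in place of formulae and inverse-polynomial accuracy add nothing.

## 7.1 OPEN PROBLEMS OF COMPLEXITY

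We do not know whether Theorem 4.2.1 can be derandomised without advice. Even for zero-sum games, the algorithm of [11] needs randomness as well as an NP oracle. It would also be interesting to know the largest $\epsilon$ for which Theorem 5.2.1 holds, and the best bound on $d$ in Theorem 4.1.1. Finally, we have not treated exact equilibria with three or more players, where the natural candidate is an exponential analogue of the class FIXP of [9].

# BIBLIOGRAPHY

[1] T. Abbott, D. Kane and P. Valiant. On the complexity of two-player win-lose games. FOCS 2005.

[2] Y. Babichenko, S. Barman and R. Peretz. Simple approximate equilibria in large games. EC 2014.

[3] Y. Babichenko and A. Rubinstein. Communication complexity of approximate Nash equilibria. STOC 2017.

[4] M. Bellare and J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.

[5] X. Chen, X. Deng and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *J. ACM* 56, 2009.

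[6] C. Daskalakis, A. Fabrikant and C. Papadimitriou. The game world is flat: the complexity of Nash equilibria in succinct games. ICALP 2006.

[7] C. Daskalakis, P. Goldberg and C. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM J. Comput.* 39, 2009.

[8] A. Deligkas, J. Fearnley, A. Hollender and T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. arXiv:2209.15149.

[9] K. Etessami and M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.* 39, 2010.

[10] J. Feigenbaum, D. Koller and P. Shor. A game-theoretic classification of interactive complexity classes. Structure in Complexity Theory, 1995.

[11] L. Fortnow, R. Impagliazzo, V. Kabanets and C. Umans. On the complexity of succinct zero-sum games. *Computational Complexity* 17, 2008.

[12] N. Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136.

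[13] M. Göös and A. Rubinstein. Near-optimal communication lower bounds for approximate Nash equilibria. FOCS 2018.

[14] P. Harrenstein, W. van der Hoek, J.-J. Meyer and C. Witteveen. Boolean games. TARK 2001.

[15] M. Hirsch, C. Papadimitriou and S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. *J. Complexity* 5, 1989.

[16] E. Ianovski. *Complexity of mixed equilibria in Boolean games*. Doctoral thesis, University of Oxford. arXiv:1702.03620.

[17] E. Ianovski and L. Ong. ∃GuaranteeNash for Boolean games is NEXP-hard. arXiv:1312.4114.

[18] A. Kalai and S. Vempala. Efficient algorithms for online decision problems. *J. Comput. Syst. Sci.* 71, 2005.

[19] R. Kleinberg, O. Korten, D. Mitropolsky and C. Papadimitriou. Total functions in the polynomial hierarchy. ITCS 2021.

[20] P. K. Lin and Y. Sternfeld. Convex sets with the Lipschitz fixed point property are compact. *Proc. Amer. Math. Soc.* 93, 1985.

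[21] E. Lindenstrauss and B. Weiss. Mean topological dimension. *Israel J. Math.* 115, 2000.

[22] R. Lipton, E. Markakis and A. Mehta. Playing large games using simple strategies. EC 2003.

[23] A. McLennan and R. Tourky. From imitation games to Kakutani. Manuscript, 2005.

[24] G. Miller, R. Peng and S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.

[25] C. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. *J. Comput. Syst. Sci.* 48, 1994.

[26] A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. FOCS 2016.

[27] A. Russell and R. Sundaram. Symmetric alternation captures BPP. *Computational Complexity* 7, 1998.

[28] G. Schoenebeck and S. Vadhan. The computational complexity of Nash equilibria in concisely represented games. *ACM Trans. Comput. Theory* 4, 2012.
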